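\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The conservative limit of multi-mode spectral submanifolds]{The Conservative Limit of Multi-Mode Spectral Submanifolds: a Sharp Logarithmic Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under weak damping, the spectral submanifold (SSM) attached to one nonresonant mode of an analytic Hamiltonian system is known to have a size independent of the damping, and to converge to the Lyapunov subcenter manifold. We determine what happens for any number $m\ge2$ of modes.

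Let $\eps$ be the damping parameter. For almost all linear frequencies and every nonlinearity, the SSM is an almost flat analytic graph, with dynamics in exact normal form, up to the amplitude $|\log\eps|^{-m/2}$, apart from powers of $\log|\log\eps|$. We prove that this is sharp. For almost every analytic potential and every form of the damping, the SSM ceases to be a graph of bounded slope at the same scale. Persistence at a fixed size is therefore special to one mode.

We also show that, for all rationally independent frequencies and almost every potential, the undamped system has no $C^1$ subcenter manifold attached to two or more modes. The results apply to weakly damped mechanical systems.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lyapunov \cite{Ly,Ke}, each nonresonant linear mode of an analytic Hamiltonian system continues to a surface of periodic orbits, the \emph{Lyapunov subcenter manifold} (LSM). Damping destroys the periodic orbits, but it provides invariant manifolds of another kind. Any nonresonant group of $m$ damped modes is tangent to a unique analytic invariant manifold of dimension $2m$ \cite{dlL,CFL}. These \emph{spectral submanifolds} (SSMs) are the basis of a widely used method of model reduction \cite{HP}. See \cite{BH,KL} for recent extensions to partial differential equations and to resonant spectra.

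The damping $\eps$ of a vibrating structure is usually small, and the domain on which the general theory controls an SSM shrinks with $\eps$. For $m=1$, de la Llave and Kogelbauer \cite{LK} proved that the manifold itself does not shrink. Under natural nondegeneracy conditions, it converges to the LSM on a neighborhood independent of $\eps$. Szalai \cite{Sz} studied the same limit by another method, and pointed out that it is not clear how to extend his argument to higher dimensions.

Reduced models with several modes are in common use, with and without damping \cite{PBPS}, and their range of validity is a practical concern \cite{SR}. For $m\geq 2$, however, there is no LSM to perturb from. Conservative theory offers two substitutes: Cantor families of invariant tori \cite{El,Po89}, and manifolds that are invariant up to exponentially small errors \cite{IL,KW,Ma}. Examples show that resonances can destroy exact normally elliptic manifolds \cite{Ma}. These results do not tell us how large the SSM of a given weakly damped system is.

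This paper answers that question for almost all systems. Let $\rho(\eps)$ be the largest amplitude up to which the SSM is a graph whose slope is below a prescribed constant. We prove that, for $m\ge2$,
\begin{equation}\label{law}
\rho(\eps)=|\log\eps|^{-m/2+o(1)}\qquad(\eps\to0).
\end{equation}
The exponent depends only on the number of retained modes. The lower bound says that multi-mode SSMs shrink more slowly than any power of the damping. The upper bound says that the theorem of \cite{LK} has no analogue for $m\ge2$, even in the $C^1$ topology. To our knowledge, neither bound was known.

For the lower bound, we combine exponentially accurate averaging \cite{Ne,Fa,Po93} with a contraction argument in the weighted spaces of \cite{CFL,LK}. The upper bound is harder, because a Lipschitz graph cannot be excluded by divergence of a power series. We use a geometric obstruction, obtained by following two nearby orbits until one has lapped the other. It is akin to converse KAM theory \cite{MP}, where twist is also used to constrain Lipschitz graphs. We then show that a resonance of the required order and strength is almost always present. Activating a resonance through a single Taylor coefficient is an idea that goes back to Siegel \cite{Si}.

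\subsection{Organization of the paper}
Section~\ref{sec:setting} contains the assumptions and the normal form tools. The result is stated informally as Theorem~\ref{informal} and precisely as Theorem~\ref{main}. It is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:appl} treats mechanical systems.

\subsection{Notation}
Throughout, $2\le m<n$. On $\R^{2n}$ we use the coordinates $z_j=(q_j-\ri p_j)/\sqrt2$, in which the Hamiltonian field $X_H$ is $\dot z=\ri\,\partial_{\bar z}H$. We write
\[
z=(x,w)\in\C^m\times\C^{n-m},\qquad x_j=\sqrt{I_j}\,e^{\ri\theta_j},\qquad J_j=|w_j|^2 .
\]
In complex extensions, $z$ and $\bar z$ are independent variables and $I_j=x_j\bar x_j$. The symbol $|\cdot|$ denotes the $\ell^1$ norm for integer vectors and the maximum norm otherwise. We put $\one=(1,\dots,1)\in\R^m$, and $e_1$ is a first coordinate vector. The letters $C,c$ denote positive constants that may change from line to line.

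The graph of a function $w=h(x)$ is \emph{invariant} if every orbit through one of its points stays on it, in both time directions, as long as $x$ stays in the domain of $h$. We will use the following consequence of the Lipschitz inverse function theorem.
\begin{itemize}
\item[(G)] Let $\Lambda\ge1$, and let $\Phi-\id$ have Lipschitz constant at most $1/(10\Lambda)$. Then $\Phi$ maps a $\Lambda$-Lipschitz graph to a $2\Lambda$-Lipschitz graph, and the domain shrinks by at most $\sup|\Phi-\id|$.
\end{itemize}

\subsection{Spaces of functions}
We use two charts, with coordinates $(\theta,v)$.
\begin{itemize}
\item[(A)] Near the origin, $v=(z,\bar z)$ and there are no angles.
\item[(B)] Near a torus $\{I=I_*,\,w=0\}$, the angles are $\theta_1,\dots,\theta_m$, and $v=\big((I-I_*)/\delta,\,w/\sqrt\delta,\,\bar w/\sqrt\delta\big)$ for a small $\delta>0$.
\end{itemize}
Given $y\ge0$, $1\le\sigma\le12$ and $f=\sum f_{k,a}e^{\ri k\cdot\theta}v^a$, set
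\[
\|f\|_\sigma=\sum|f_{k,a}|\,e^{(y+\sigma)|k|}\sigma^{|a|},\qquad U_\sigma=\{|\operatorname{Im}\theta|\le y+\sigma,\ |v|\le\sigma\}.
\]
The norm of a vector field is the sum of the norms of its components in the chart. These norms are submultiplicative, and termwise estimates give
\begin{equation}\label{norms}
\sup_{U_\sigma}|f|\le\|f\|_\sigma\le C\sup_{U_{\sigma+1}}|f|,\qquad \|[X,Y]\|_{\sigma-t}\le\frac2t\|X\|_\sigma\|Y\|_\sigma ,
\end{equation}
with $C$ independent of $y$ and $\delta$.

The torus $\T^n$ acts by $z_j\mapsto e^{\ri\phi_j}z_j$. A function or a vector field has \emph{weight} $\kappa=(k,l)\in\Z^m\times\Z^{n-m}$ if pull-back by this action multiplies it by $e^{\ri\kappa\cdot\phi}$. Every monomial has a weight, and weights add under brackets. Projection onto a set of weights does not increase the norms. If all weights of a vector field $X$ satisfy $|\kappa|>Q$, with $Q$ an integer, then all its monomials have $|k|+|a|\ge Q$. Hence
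\begin{equation}\label{tail}
\|X\|_{\sigma-1}\le e^{-Q/\sigma}\|X\|_\sigma\qquad(\sigma\ge2).
\end{equation}

\section{Spectral Submanifolds and Normal Forms}\label{sec:setting}

We consider the system
\begin{equation}\label{system}
\dot z=F_\eps(z)=X_H(z)+\eps G_\eps(z),\qquad H=\sum_{j=1}^n\varpi_j|z_j|^2+O(|z|^3).
\end{equation}
Here $H$ is real analytic near the origin, $G$ is real analytic in $(\eps,q,p)$, and $G_\eps(0)=0$. We split the frequencies as $\varpi=(\omega,\Omega)\in\R^m\times\R^{n-m}$.

\begin{assumption}\label{freq}
\ \begin{enumerate}
\item The components of $\varpi$ are rationally independent.
\item For some $\gamma_0>0$ and all integer vectors $(k,l)\ne0$ with $|l|\le2$,
\[
|k\cdot\omega+l\cdot\Omega|\ge\gamma_0\,(2+|k|)^{1-m}\log^{-2}(2+|k|).
\]
\end{enumerate}
\end{assumption}

This holds for Lebesgue almost every $\varpi$, because $\sum_{k\in\Z^m}(2+|k|)^{-m}\log^{-2}(2+|k|)$ converges. By (1), the eigenvalues $\pm\ri\varpi_j$ are simple. They continue to analytic eigenvalues $\lambda_j(\eps),\bar\lambda_j(\eps)$ of $DF_\eps(0)$, and we write $\operatorname{Re}\lambda_j=-\alpha_j\eps+O(\eps^2)$.

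\begin{assumption}\label{damp}
The retained modes are damped at first order: $\alpha_j>0$ for $j\le m$.
\end{assumption}

Put $\alpha=\frac12\min_{j\le m}\alpha_j$ and $\beta=1+2\max_{j\le n}|\alpha_j|$. Fix an integer $d\ge5$ with
\begin{equation}\label{defd}
d\alpha\ge\beta+1 .
\end{equation}
For small $\eps>0$, no sum of two or more of the numbers $\lambda_j,\bar\lambda_j$, $j\le m$, with repetitions allowed, equals one of the remaining eigenvalues. If the sum has fewer than $d$ terms, the imaginary parts differ. Otherwise, the real parts differ by \eqref{defd}. Consequently, the Taylor series of an invariant graph tangent to the spectral subspace of the retained modes is uniquely determined. The \emph{SSM} is the analytic germ $w=h_\eps(x)$ with this series. Its existence is known \cite{CFL}, and also follows from Section~\ref{sec:fixed}.

We will use Birkhoff's theorem in the following form. Under Assumption~\ref{freq}(1), for every even $M$ there is an analytic symplectic map $\Phi_M=\id+O(|z|^2)$ such that
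\begin{equation}\label{birkhoff}
H\circ\Phi_M=\mathcal N(I,J)+O(|z|^{M+1}).
\end{equation}
The map $\Phi_M$ depends only on the $M$-jet of $H$, and the coefficients of the polynomial $\mathcal N$ are polynomials in the coefficients of degrees $3,\dots,M$ of $H$. At $I=J=0$ we set
\[
B=D^2\mathcal N,\qquad B'=\partial_I(\nabla_I\mathcal N),\qquad B''=\partial_I(\nabla_J\mathcal N).
\]

The next lemma is a version of the standard exponential averaging theorem \cite{Ne,Fa,Po93}. We include its proof because we need the second order estimate \eqref{second}.

\begin{lemma}\label{aver}
Let $2\le\sigma\le8$, and let $L$ generate the rotation with frequencies $\varpi_*\in\R^n$. Let $\mathcal R=-\mathcal R\subset\Z^n$, and let $\Pi$ project onto the weights in $\mathcal R$. Let $Q\ge1$ be an integer such that $|\kappa\cdot\varpi_*|\ge\gamma>0$ whenever $\kappa\notin\mathcal R$ and $|\kappa|\le Q$. Consider vector fields $Z_0=\Pi Z_0$ and $P_0$ with
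\[
\|P_0\|_{\sigma+2}\le\mu,\qquad 50\,Q\,(\|Z_0\|_{\sigma+2}+\mu)\le\gamma .
\]
Then there is a holomorphic embedding $\Phi:U_{\sigma-1}\to U_\sigma$ with $|\Phi-\id|\le2\mu/\gamma$ such that $\Phi^*(L+Z_0+P_0)=L+Z+P$, where
\[
Z=\Pi Z,\qquad \|Z-Z_0\|_\sigma\le2\mu,\qquad\|P\|_\sigma\le3\mu e^{-Q/10}.
\]
If $\mathcal R$ is a subgroup, then also
\begin{equation}\label{second}
\|Z-Z_0-\Pi P_0\|_\sigma\le60\,Q\mu^2/\gamma .
\end{equation}
The construction preserves reality, the Hamiltonian character, and holomorphic dependence on parameters. In chart {\rm(A)}, if $Z_0(0)=0$ and $P_0=O(|z|^d)$, then $\Phi-\id$, $Z-Z_0$ and $P$ are $O(|z|^d)$.
\end{lemma}

\begin{proof}
Let $\Pi'$ project onto the weights $\kappa\notin\mathcal R$ with $|\kappa|\le Q$. We perform $Q$ steps, and measure objects with index $i$ in the norm with index $\sigma+2-i/Q$. Solve $[W_i,L]=-\Pi'P_i$ weight by weight, so that $\|W_i\|\le\|P_i\|/\gamma$. Pull-back by the time-one map of $W_i$ is given by the Lie series. It turns $L+Z_i+P_i$ into $L+Z_{i+1}+P_{i+1}$, where
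\[
Z_{i+1}=Z_i+(1-\Pi')P_i,\qquad P_{i+1}=\sum_{j\ge1}\frac{(\operatorname{ad}W_i)^j}{j!}\Big(Z_i+P_i-\frac{\Pi'P_i}{j+1}\Big).
\]
Apply \eqref{norms} $j$ times with $t=1/(jQ)$. Since $j^j\le e^jj!$, the operator $(\operatorname{ad}W_i)^j/j!$ has norm at most $u_i^j$, where $u_i=2eQ\|P_i\|/\gamma$. Inductively, $u_i\le\frac12$, $\|Z_i-Z_0\|+\|P_i\|\le2\mu$, and
\[
\|P_{i+1}\|\le2u_i(\|Z_0\|+2\mu)\le\tfrac12\|P_i\|.
\]
Let $\Phi$ be the composition of the time-one maps. Put $Z=\Pi Z_Q$ and $P=P_Q+(1-\Pi)(Z_Q-Z_0)$. The last term has only weights with $|\kappa|>Q$, so \eqref{tail} gives the bound on $P$.

If $\mathcal R$ is a subgroup, then $\Pi[W_i,Z_0]=0$. Thus $\|\Pi P_{i+1}\|\le2u_i^2\|Z_0\|+4u_i\mu\le5u_i\mu$. Summing over $i$ gives \eqref{second}. The remaining properties are preserved by each step.
\end{proof}

\section{The main theorem}

\subsection{An analytical formulation of the problem}
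As in \cite{CFL,LK}, we describe the SSM by an embedding $K_\eps$ and a reduced vector field $R_\eps$ that satisfy
\begin{equation}\label{inv}
F_\eps\circ K_\eps=DK_\eps\,R_\eps,\qquad K_\eps(0)=0 .
\end{equation}
The domain of $K_\eps$ can be changed by reparametrization, so we measure size in phase space. For $\Lambda>0$, let $\rho_\Lambda(\eps)$ be the supremum of the radii $\rho$ such that $h_\eps$ extends to a $\Lambda$-Lipschitz function on $\{|x|<\rho\}$ with an invariant graph.

An upper bound on $\rho_\Lambda$ cannot hold for all Hamiltonians, since it fails for linear systems. We prove it for $H+V$, where $H$ is arbitrary and
\begin{equation}\label{V}
V(q)=\sum_{|a|\ge4}V_a\,q^a .
\end{equation}
The coefficients $V_a$ are independent and uniformly distributed in $[-1,1]$, and ``almost every $V$'' refers to this measure. Each such potential is analytic for $|q|<1$. Since $H$ is arbitrary, the resulting statements are prevalent in the sense of \cite{HSY}.

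\subsection{Formulation of the main theorem}
Informally, the result is as follows.

\begin{theorem}\label{informal}
For almost every analytic Hamiltonian system, the SSM of $m\ge2$ weakly damped modes has the size \eqref{law}. The undamped system has no corresponding subcenter manifold.
\end{theorem}

\begin{theorem}\label{main}
Let $H$ be as in \eqref{system}.
\begin{enumerate}
\item {\rm(Persistence.)} Under Assumptions~\ref{freq} and~\ref{damp}, for all small $\eps>0$ there is a radius
\[
r_\eps\asymp|\log\eps|^{-m/2}\,(\log|\log\eps|)^{-1}
\]
and a real analytic solution of \eqref{inv} on $\{|x|<2r_\eps\}$ which parametrizes the SSM. The field $R_\eps$ has the exact form
\begin{equation}\label{reduced}
\dot I_j=-2\eps\,\alpha^\eps_j(I)\,I_j,\qquad\dot\theta=\omega^\eps(I),
\end{equation}
with $\alpha_j^\eps=\alpha_j+O(r_\eps^2)$ and $\omega^\eps(I)=\omega+B'I+O(r_\eps^4)$. Over $\{|x|<r_\eps\}$, the SSM is an analytic graph of slope $O(r_\eps)$. Moreover, $(K_\eps,R_\eps)$ is $O(\eps)$-close in $C^1$ to a pair $(\tilde K,\tilde R)$ such that $\tilde R$ preserves $I$ and $|X_H\circ\tilde K-D\tilde K\tilde R|\le\eps^6$.

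\item {\rm(Breakdown.)} Under Assumption~\ref{freq}, almost every $V$ has the following property. For every $G$ satisfying Assumption~\ref{damp} and every $\Lambda>0$, there are $c,C>0$ such that the SSM of $X_{H+V}+\eps G_\eps$ satisfies
\[
c\,\frac{|\log\eps|^{-m/2}}{\log|\log\eps|}\ \le\ \rho_\Lambda(\eps)\ \le\ C\,|\log\eps|^{-m/2}\,(\log|\log\eps|)^{2m}
\]
for all sufficiently small $\eps>0$.

\item {\rm(No subcenter manifold.)} Under Assumption~\ref{freq}(1) alone, for almost every $V$, the field $X_{H+V}$ has no invariant Lipschitz graph $w=h(x)$ over a neighborhood of $x=0$ with $h(x)=o(|x|)$. In particular, it has no invariant $C^1$ manifold with tangent space $\{w=0\}$ at the origin.
\end{enumerate}
\end{theorem}

\begin{remark}
The null set in (2) does not depend on the damping. Outside it, parametrizations of the SSMs on a fixed disc cannot converge in $C^1$ to an embedding along any sequence $\eps\to0$. Such convergence would bound $\rho_1(\eps)$ from below along the sequence.
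\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Outline of the Proof}
The exponent has a simple explanation. At amplitude $r$, the nonlinearity moves a combination $k\cdot\omega-\Omega_1$ of order $|k|\approx N$ by about $Nr^2$. The smallest such combinations have size $N^{1-m}$. Exact resonances therefore appear when $N\approx r^{-2/m}$. Their strength is roughly exponential in $-N$, and they matter when it exceeds a power of $\eps$. This gives $r^{-2/m}\approx|\log\eps|$.

Sections~\ref{sec:prelim} and~\ref{sec:fixed} prove part (1). Section~\ref{sec:lap} establishes the obstruction to Lipschitz graphs. Sections~\ref{sec:res}--\ref{sec:coef} locate an isolated resonance and bound its strength from below. Parts (2) and (3) follow in Section~\ref{sec:end}.

\subsection{Preliminary changes of variables}\label{sec:prelim}
Put $H$ in Birkhoff normal form to an order greater than $d$, and diagonalize $DF_\eps(0)$. Then remove all monomials of nonzero weight and degree less than $d$ by the Poincar\'e--Dulac procedure. The finitely many divisors involved are nonzero at $\eps=0$, where the last two steps are the identity. We obtain a local change of variables $\Phi^1_\eps$, analytic in $\eps$, with $\Phi^1_0$ symplectic and tangent to the identity.

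After the rescaling $z\to rz$, the field is $L+Z_0+P_0$. Here $L$ is the rotation with frequencies $\varpi$, $Z_0$ has weight zero, and $P_0=O(|z|^d)$. In chart (A), for all complex values of the damping parameter of modulus at most $r^2$,
\[
\|Z_0\|_5\le Cr^2,\qquad\|P_0\|_5\le Cr^{d-1}.
\]
Given a small real $\eps>0$, choose
\[
Q=\lceil60|\log\eps|\rceil,\qquad r=c_1Q^{-m/2}/\log Q,\qquad\mathcal R=\{0\}\cup\{(k,l):|l|\ge3\}.
\]
By Assumption~\ref{freq}(2), we may take $\gamma=cQ^{1-m}\log^{-2}Q$. If $c_1$ is small, Lemma~\ref{aver} applies with $\sigma=3$. Keeping $Q$ and $r$ fixed, we apply it on the whole parameter disc of radius $r^2$. This gives a map $\Phi^2_\eps=\id+O(r^2)$ and a field $Y+P$, with $Y=L+Z$ and
\begin{equation}\label{Psmall}
\|P\|_3\le\eps^6,\qquad P=O(|z|^d).
\end{equation}

A monomial field with $|l|\ge3$ is at least quadratic in $(w,\bar w)$. Hence $Y$ has the form
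\begin{equation}\label{Y}
\begin{aligned}
\dot z_j&=\big(\ri\varpi_j^\eps(I)-\eps\alpha_j^\eps(I)\big)z_j+O(|(w,\bar w)|^2),\\
\dot{\bar z}_j&=\big(-\ri\varpi_j^\eps(I)-\eps\alpha_j^\eps(I)\big)\bar z_j+O(|(w,\bar w)|^2),
\end{aligned}
\end{equation}
for $j\le n$, where $\varpi_j^\eps$ and $\alpha_j^\eps$ are real for real $I$. The factor $\eps$ is present because $Z$ and $Z_0$ are Hamiltonian at zero damping. By the Schwarz lemma in the damping parameter, $Z-Z_0$ contributes $O(r^{d-3})$ to $\alpha_j^\eps$. Therefore,
\begin{equation}\label{coeffs}
\alpha_j^\eps=\alpha_j+O(r^2),\qquad\varpi_j^\eps=\varpi_j+O(r^2)\qquad\text{in }C^1(\{|I|\le2\}).
\end{equation}

\subsection{The fixed-point argument}\label{sec:fixed}
Let $R$ be the restriction of $Y$ to $\{w=\bar w=0\}$, let $\varphi^t$ be its flow, and let $\iota$ be the inclusion of this subspace. Because of the twist, complex balls need not be invariant under $\varphi^t$. We work instead on the thin domain
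\[
\mathcal D=\{\zeta=(x,\bar x)\in\C^{2m}:\ |\zeta|<1,\ |\operatorname{Im}I|<\eps\}.
\]
On $\mathcal D$, the imaginary parts of $\alpha^\eps_j$ and $\varpi^\eps_j$ are $O(r^2\eps)$. So the coefficients in \eqref{Y} have real part $-\eps(\alpha_j+O(r^2))$, and
\[
\tfrac{d}{dt}\operatorname{Im}I_j=-2\eps\big(\alpha_j+O(r^2)\big)\operatorname{Im}I_j+O(r^2\eps^2).
\]
It follows that $\mathcal D$ is forward invariant and that $|\varphi^t\zeta|\le e^{-\alpha\eps t}|\zeta|$.

Let $\mathcal M_t(\zeta)$ be the fundamental matrix of the variational equation of $Y$ along $\iota\varphi^t\zeta$. For a solution $\xi(t)$ of this equation, let $dI(\xi)$ be the corresponding variation of $I$. Linearize \eqref{Y} and the equations $\dot I_j=-2\eps\alpha_j^\eps(I)I_j+O(|(w,\bar w)|^2)$. By \eqref{coeffs},
\[
\big|\tfrac d{dt}|\xi|\big|\le(\beta-\tfrac12)\eps|\xi|+Cr^2|dI(\xi)|,\qquad
\big|\tfrac d{dt}|dI(\xi)|\big|\le(\beta-\tfrac12)\eps|dI(\xi)| .
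\]
Thus the logarithmic derivative of $|\xi|+|dI(\xi)|/\eps$ has modulus at most $\beta\eps$. Since $|dI(\xi)|\le2|\xi|$, we obtain
\begin{equation}\label{Minv}
\|\mathcal M_t(\zeta)^{-1}\|\le3\eps^{-1}e^{\beta\eps t}.
\end{equation}

Consider the Banach space of holomorphic maps $u:\mathcal D\to\C^{2n}$ with norm $\|u\|=\sup|u(\zeta)|/|\zeta|^d$. The map $\iota+u$ solves the invariance equation for $Y+P$ and $R$ if and only if
\[
Du\,R-DY(\iota)u=\mathcal E(u):=P(\iota+u)+Y(\iota+u)-Y(\iota)-DY(\iota)u .
\]
By differentiation along $\varphi^t$, this holds for any fixed point of
\[
\mathcal T(u)(\zeta)=-\int_0^\infty\mathcal M_t(\zeta)^{-1}\,\mathcal E(u)(\varphi^t\zeta)\,dt .
\]
By \eqref{Minv} and \eqref{defd}, the linear integral operator here has norm at most $3\eps^{-2}$. By \eqref{Psmall}, $\|\mathcal E(0)\|\le\eps^6$, and $\mathcal E$ has Lipschitz constant at most $C\eps^3$ on the ball $\|u\|\le\eps^3$. Hence $\mathcal T$ maps this ball into itself and contracts it by a factor $C\eps$. The fixed point $u$ is real by uniqueness. The domain $\mathcal D$ contains the complex $\eps/4$-neighborhood of the real set $\{|x|\le\frac12\}$, so $|Du|\le C\eps^2$ on that set.

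Set $r_\eps=r/4$ and
\[
K_\eps(x)=\Phi^1_\eps\big(r\,\Phi^2_\eps((\iota+u)(x/r))\big),\qquad R_\eps(x)=rR(x/r).
\]
Then \eqref{inv} holds, $DK_\eps=\iota+O(r)$, and the range of $DK_\eps(0)$ is the spectral subspace of the retained modes. So $K_\eps$ parametrizes the SSM, which is a graph of slope $O(r)$ over $\{|x|<r_\eps\}$. The form \eqref{reduced} follows from \eqref{Y}, \eqref{coeffs} and $\|Z-Z_0\|_3\le Cr^4$.

Define $\tilde K,\tilde R$ by the same formulas at zero damping, with the same $Q,r$ and with $u=0$. Their invariance error is at most $Cr\eps^6$. The Schwarz lemma, applied to $\Phi^2_\eps-\Phi^2_0$ and to the difference of the fields $Z$, gives the $O(\eps)$ closeness. This proves part (1).

\subsection{Lipschitz graphs in a twist flow}\label{sec:lap}
We say that $B$ is \emph{nondegenerate} if $B'$ is invertible, $B'\one$ is not parallel to $\omega$, and no component of
\[
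\nu=B''(B')^{-1}e_1\in\R^{n-m}
\]
is an integer. For $g\in\C$ and $k\in\Z^m\setminus\{0\}$, we consider smooth systems of the form
\begin{equation}\label{model}
\dot\theta=\omega(I,J)+E_1,\qquad\dot I=E_2,\qquad\dot w=\ri\,\Omega(I,J)w+\ri g\,e^{\ri k\cdot\theta}e_1+E_3 .
\end{equation}
The functions $\omega(I,J)$ and $\Omega(I,J)$ are real, and $\Omega$ acts on $w$ componentwise. The \emph{detuning} is $\Delta(I,J)=k\cdot\omega(I,J)-\Omega_1(I,J)$.

\begin{lemma}\label{lap}
Let $B$ be nondegenerate. There are $C_0>1$ and $0<\chi<1$, depending only on $B$, with the following property.

Let $\Lambda\ge1$ and $T>0$. Let $h(\theta,I)$ be defined for $\theta\in\T^m$ and $|I-I^0|\le C_0/T$, and be $\Lambda$-Lipschitz in $I$. Fix $\theta^0$, and put $w^0=h(\theta^0,I^0)$, $J^0_j=|w^0_j|^2$ and
\[
b=|w^0|+|g|T .
\]
Suppose that the graph of $h$ is invariant under a system which, for $|I-I^0|\le C_0/T$ and $|w|\le2b$, has the form \eqref{model} with $|E_i|\le\eta$ and $\|D(\omega,\Omega)-B\|\le\chi$. Suppose also that
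\begin{equation}\label{lap1}
\Lambda b\le\chi,\qquad|k|\,T^2(\eta+|g|b)\le\chi,
\end{equation}
and, if $g\ne0$, that
\begin{equation}\label{lap2}
|k_1|\ge1/\chi,\qquad T|\Delta(I^0,J^0)|\le\chi .
\end{equation}
Then $b\le\Lambda/(\chi T)$.
\end{lemma}

\begin{proof}
Take $C_0=2+16\pi|(B')^{-1}e_1|$. All constants in this proof depend only on $B$. Suppose that $\Lambda/T<\chi b$. Then \eqref{lap1} gives $T\ge1$ and $\eta T\le\chi b$.

For $|\xi|\le C_0/(2T)$, let $(\theta_\xi,I_\xi,w_\xi)(t)$ be the orbit that starts on the graph above $(\theta^0,I^0+\xi)$, with the angles lifted to $\R^m$. Let $\omega_\xi,\Omega_\xi,\Delta_\xi$ be the values of $\omega,\Omega,\Delta$ at its initial point. The Lipschitz condition gives $w_\xi(0)=w^0+O(\chi b)$ and $J_\xi(0)-J^0=O(b\Lambda/T)=O(\chi/T)$. Hence
\begin{equation}\label{shear}
\omega_\xi-\omega_0=B'\xi+O(\chi/T),\qquad\Omega_\xi-\Omega_0=B''\xi+O(\chi/T).
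\end{equation}

Up to time $T$, the action $I$ changes by at most $\eta T$, and each $|w_j|$ changes by at most $(|g|+\eta)T$. So the orbit stays in the region where \eqref{model} holds. By \eqref{lap1}, $(I,J)$ changes by $O(\chi/(|k|T))$. Integrating \eqref{model}, we find for $0\le\tau\le T$ that
\begin{align}
\theta_\xi(\tau)&=\theta^0+\tau\omega_\xi+O(\chi/|k|),\label{angle}\\
w_\xi(\tau)&=e^{\ri\tau\Omega_\xi}\Big(w^0+\ri g\,e^{\ri k\cdot\theta^0}e_1\int_0^\tau e^{\ri t\Delta_\xi}\,dt\Big)+O(\chi b).\label{normal}
\end{align}

Let $\tau\in\{T/2,T\}$ and $\Theta(\xi)=\theta_\xi(\tau)-\theta_0(\tau)$. Then $\Theta(\xi)=\tau B'\xi+O(\chi)$, so the continuous map
\[
\xi\mapsto\xi+(\tau B')^{-1}\big(2\pi e_1-\Theta(\xi)\big)
\]
sends the ball $|\xi|\le C_0/(2T)$ into itself. By Brouwer's theorem, there is a $\xi$ with $\Theta(\xi)=2\pi e_1$. At time $\tau$, this orbit has lapped the reference orbit exactly once. The two points have the same angles and both lie on the graph. Therefore,
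\begin{equation}\label{close}
|w_\xi(\tau)-w_0(\tau)|\le C\Lambda/T\le C\chi b .
\end{equation}

For this $\xi$, \eqref{angle} gives $\tau(\omega_\xi-\omega_0)=2\pi e_1+O(\chi/|k|)$. Then \eqref{shear} gives $\tau(\Omega_\xi-\Omega_0)=2\pi\nu+O(\chi)$. If $g\ne0$, it follows from \eqref{lap2} that $\tau\Delta_0=O(\chi)$ and $\tau\Delta_\xi=2\pi k_1+O(1)$. The integral in \eqref{normal} is then $\tau+O(\chi T)$ for the reference orbit and $O(\chi T)$ for the other one. Whether or not $g$ vanishes, \eqref{close} becomes
\[
(e^{2\pi\ri\nu}-1)\,w^0=\ri\tau g\,e^{\ri k\cdot\theta^0}e_1+O(\chi b),\qquad\tau\in\{T/2,T\}.
\]
Subtracting these two relations gives $|g|T\le C\chi b$. Since no $\nu_j$ is an integer, we then get $|w^0|\le C\chi b$. Thus $0<b\le C\chi b$, which is impossible for small $\chi$.
\end{proof}

\subsection{Choice of an isolated resonance}\label{sec:res}
From now on, $\varpi$ is rationally independent and $r$ is a small power of $\frac12$. An infinite set of such $r$, together with numbers $N=N(r)$, is called \emph{admissible} if the following two conditions hold as $r\to0$. First, $N\to\infty$ and $N\le r^{-1}|\log r|^3$. Second, for every $k^0\in\R^m$ there is $k\in\Z^m$ such that, uniformly in $k^0$,
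\begin{equation}\label{approx}
|k-k^0|=o(N),\qquad(k-k^0)\cdot\omega=o(Nr^2).
\end{equation}

\begin{lemma}\label{admissible}
An admissible set always exists. Under Assumption~\ref{freq}(2), the set of all small $r$ is admissible with $N=r^{-2/m}|\log r|^3$.
\end{lemma}

\begin{proof}
There are infinitely many reduced fractions $p/D$ with $|\omega_1/\omega_2-p/D|\le D^{-2}$. For each of them, the numbers $j\omega_1/\omega_2$, $0\le j<D$, are $2/D$-dense modulo $1$. Round $k^0$ to an integer vector and adjust its first two components. This gives $k$ with $|k-k^0|\le CD$ and $|(k-k^0)\cdot\omega|\le C/D$. So we may take $r\asymp1/D$ and $N=r^{-1}|\log r|^3$.

For the second claim, let $D=r^{-2/m}$. For small $c$, the convex body
\[
\mathcal K=\Big\{\xi\in\R^m:\ \sum|\xi_j|\le D,\ \ |\xi\cdot\omega|\le cD^{1-m}\log^{-2}D\Big\}
\]
contains no nonzero integer vector, and its volume is $\asymp\log^{-2}D$. Its successive minima thus satisfy $1\le t_1\le\dots\le t_m$. Minkowski's second theorem \cite{Ca} states that $t_1\cdots t_m\operatorname{vol}\mathcal K\le2^m$, so $t_m\le C\log^2D$. Expand $k^0$ in $m$ independent integer vectors from $t_m\mathcal K$, and round the coefficients. The resulting $k$ satisfies $k-k^0\in mt_m\mathcal K$. Hence $|k-k^0|\le CD\log^2D$ and $|(k-k^0)\cdot\omega|\le CD^{1-m}=CDr^2$. This proves \eqref{approx}.
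\end{proof}

Fix an admissible set, and put
\[
A=4n+5,\qquad M=36(A+3).
\]
Let $\Phi_M$, $\mathcal N$ and $B$ now refer to $H+V$. They depend only on the $M$-jet of $V$. Write $\varpi(s)=(\omega(s),\Omega(s))=\nabla\mathcal N(s\one,0)$.

\begin{lemma}\label{resonance}
For almost every $M$-jet of $V$, the matrix $B$ is nondegenerate, and for all small admissible $r$ there are $s_*=r^2(1+o(1))$ and $k\in\Z^m$ with the following properties.
\begin{enumerate}
\item $|k|=N(1+o(1))$ and $\min_j|k_j|\ge cN$.
\item The vector $\kappa_*=(k,-e_1)$ satisfies $\kappa_*\cdot\varpi(s_*)=0$.
\item $|\kappa\cdot\varpi(s_*)|\ge r^A$ for all $\kappa\in\Z^n\setminus\Z\kappa_*$ with $|\kappa|\le r^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quartic part of $V$ contributes its torus average to the quadratic part of $\mathcal N$. The average of $q_i^2q_j^2$ is $|z_i|^2|z_j|^2$ for $i\ne j$, and that of $q_i^4$ is $\frac32|z_i|^4$. So $B$ has an absolutely continuous distribution on symmetric matrices, and it is almost surely nondegenerate.

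Next we exclude double resonances. Let $V'_j$ be the coefficient of $q_1^2q_j^2$, $1\le j\le n$, and freeze all other coefficients. As a function of $V'\in[-1,1]^n$, the vector $(\varpi(s)-\varpi)/s$ is $O(s)$-close in $C^1$ to an affine map with the invertible linear part
\[
V'\mapsto(3V'_1+V'_2+\dots+V'_m,\ V'_2,\dots,V'_n).
\]
For small $s$, its distribution therefore has uniformly bounded density and support. If $\kappa,\kappa'\in\Z^n$ are linearly independent, then $|\kappa\wedge\kappa'|\ge1$, and so
\[
\mathbb P\big(|\kappa\cdot\varpi(s)|\le t,\ |\kappa'\cdot\varpi(s)|\le t\big)\le Ct^2/s^2 .
\]
Call $r$ \emph{bad} if both quantities are less than $r^A$ for some $s\in[r^2/2,2r^2]$ and some independent $\kappa,\kappa'$ of norm at most $r^{-2}$. In that case, both are at most $Cr^A$ at a point of a grid of mesh $r^{A+2}$. There are $O(r^{-A})$ grid points and $O(r^{-4n})$ pairs. So $r$ is bad with probability at most $Cr^{A-4-4n}=Cr$. By the Borel--Cantelli lemma, almost surely only finitely many $r$ are bad.

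It remains to find one resonance. Since $m\ge2$, none of the coordinate vectors is parallel to $\omega$, and neither is $B'\one$. So there is $\hat k\in\R^m$ with
\[
\hat k\cdot\omega=0,\qquad\sum|\hat k_j|=1,\qquad\hat k_j\ne0\ \text{ for all }j,\qquad\hat k\cdot B'\one\ne0 .
\]
Choose $k^0=N\hat k+t\omega$, with $t=O(1)$, so that $k^0\cdot\omega(r^2)=\Omega_1(r^2)$. Take $k$ from \eqref{approx}. Then (1) holds. The function $\kappa_*\cdot\varpi(s)$ is $o(Nr^2)$ at $s=r^2$, and on $[r^2/2,2r^2]$ we have
\begin{equation}\label{slope}
\tfrac d{ds}\,\kappa_*\cdot\varpi(s)=N\,\hat k\cdot B'\one+o(N).
\end{equation}
It therefore has a zero $s_*=r^2(1+o(1))$. Finally, (3) holds because $r$ is not bad, $\kappa_*$ is primitive, and $|\kappa_*|\le r^{-2}$.
\end{proof}

\subsection{The normal form at the resonance}\label{sec:nf}
Fix an $M$-jet as in Lemma~\ref{resonance}. Constants may depend on this jet, but not on $r$ or on the higher coefficients of $V$. Since $N\to\infty$, any fixed power of $1/r$ and any factor $C^N$ is eventually smaller than $r^{-0.001N}$. We use chart (B) and Lemma~\ref{aver} with
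\[
I_*=s_*\one,\quad\varpi_*=\varpi(s_*),\quad\mathcal R=\Z\kappa_*,\quad Q=r^{-2},\quad\gamma=r^A,\quad\delta=r^{A+3}.
\]
Note that $e^{-Q/10}\le r^{10N}$ for small $r$. Split $V=V^\flat+V^\sharp$, where $V^\sharp$ consists of the monomials of degree at least $0.98N$. We average in two stages, in order to control the dependence on $V^\sharp$.

\emph{First stage.} We treat $(H+V^\flat)\circ\Phi_M$ on the wide strip $y=\frac23|\log r|$. On $U_{12}$ we have $|z|,|\bar z|\le Cr^{1/3}$, so the remainder in \eqref{birkhoff} is $O(r^{M/3})=O(\delta^{12})$. Its Hamiltonian field $P_0$ and the field $Z_0=X_{\mathcal N}-L$ satisfy
\[
\|P_0\|_{10}\le C\delta^{11},\qquad\|Z_0\|_{10}\le C\delta .
\]
Since $Q\delta=r\gamma$, Lemma~\ref{aver} applies with $\sigma=8$. We obtain a symplectic map $\Phi^\flat$ on $U_7$ and a field $L+Z^\flat+P^\flat$, with
\begin{equation}\label{first}
|\Phi^\flat-\id|\le\delta^{10},\qquad\|Z^\flat-Z_0\|_8\le C\delta^{11},\qquad\|P^\flat\|_8\le r^{10N}.
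\end{equation}
The weight zero part of $L+Z^\flat$ is integrable, with frequencies $\nabla\mathcal N+O(\delta^{11})$. By \eqref{slope}, its detuning vanishes at a point $(I^0,0)$ with $I^0=s_0\one$ and $|s_0-s_*|\le\delta^{10}$.

Put $\Psi=\Phi_M\circ\Phi^\flat$. For a function $W(q)$, define the complex linear functional
\begin{equation}\label{Gamma}
\Gamma(W)=\frac1{(2\pi)^m}\int_{\T^m}\partial_{\bar w_1}(W\circ\Psi)\big|_{I=I^0,\,w=\bar w=0}\;e^{-\ri k\cdot\theta}\,d\theta .
\end{equation}
All these objects depend only on $V^\flat$. They are Borel functions of it if we always take the first suitable $k$ and the smallest suitable $s_0$.

\emph{Second stage.} Now take $y=0$. On $U_7$ we have $|q\circ\Psi|\le Cr$, hence $|V^\sharp\circ\Psi|\le(Cr)^{0.98N}$. Apply Lemma~\ref{aver} with $\sigma=3$ and $\mu=r^{0.97N}$, taking $Z^\flat$ as the normal form and $P^\flat+X_{V^\sharp\circ\Psi}$ as the perturbation. We obtain a map $\Phi^\sharp$ with $|\Phi^\sharp-\id|\le\delta^{10}$ and
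\[
(\Psi\circ\Phi^\sharp)^*X_{H+V}=L+Z+P,\qquad\|Z-Z^\flat\|_3\le2r^{0.97N},\qquad\|P\|_3\le r^{10N}.
\]
In the variables $(\theta,I,w)$, on the real domain $|I-I_*|\le\delta$, $|w|\le\sqrt\delta$, the field $L+Z$ has three properties.

(a) Its weight zero part is integrable. By Cauchy estimates and the choice of $I^0$, the frequency map and the detuning of this part satisfy
\[
\|D(\omega,\Omega)-B\|=o(1),\qquad|\Delta(I^0,J)|\le C|k|\,(r^{0.97N}+|J|).
\]

(b) Its part of nonzero weight is bounded by $r^{0.6N}$, together with its first derivatives. Indeed, a term of weight $j\kappa_*$ has Fourier index $jk$. For $j\ne0$, passing from the wide strip to $y=0$ gains a factor $r^{2|k|/3}$ in \eqref{first}.

(c) A Hamiltonian of weight $j\kappa_*$ vanishes to order $|j|$ in $(w,\bar w)$. So at $I=I^0$, $w=0$, the part of nonzero weight reduces to a term $\ri g\,e^{\ri k\cdot\theta}$ in the equation for $w_1$. Let $g^\flat$ be the corresponding coefficient for $Z^\flat$. By \eqref{second},
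\begin{equation}\label{g}
g=g^\flat+\Gamma(V^\sharp)+O(r^{1.9N}).
\end{equation}

\subsection{The size of the resonant coefficient}\label{sec:coef}

\begin{lemma}\label{strength}
Almost surely, $|g|\ge r^{1.1N}$ for all small admissible $r$.
\end{lemma}

\begin{proof}
We first construct a polynomial in the positions alone on which $\Gamma$ is large. Restrict to $I=I^0$ and $w=\bar w=0$, and introduce
\[
\xi_j=r^{1/3}e^{\ri\,\mathrm{sgn}(k_j)\theta_j},\qquad\hat r=r^{-1/3}\sqrt{s_0/2}\asymp r^{2/3},\qquad\mathcal A_t=\{\xi\in\C^m:\ e^{-t}\le|\xi_j|\le e^t\}.
\]
The set $\mathcal A_4$ lies within the wide strip. Recall that $q=(z+\bar z)/\sqrt2$ and $\Phi_M=\id+O(|z|^2)$. By \eqref{first}, the components of $q\circ\Psi$ satisfy on $\mathcal A_4$
\begin{equation}\label{qs}
\begin{aligned}
q_j&=\hat r\,\big(\xi_j+O(r^{2/3})\big),&\partial_{\bar w_1}q_j&=O(\hat r)\qquad(j\le m),\\
q_{m+1}&=O(\hat r^2),&\partial_{\bar w_1}q_{m+1}&=2^{-1/2}+O(\hat r).
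\end{aligned}
\end{equation}
Put $u=(q_1,\dots,q_m)/\hat r$. The map $\xi\mapsto u$ has a holomorphic inverse $\xi(u)=u+O(r^{2/3})$ on $\mathcal A_2$. There, the function
\[
S(u)=\prod_{j\le m}\big(\xi_j(u)/u_j\big)^{|k_j|}
\]
satisfies $|S|^{\pm1}\le e^{o(N)}$. Its Laurent coefficients thus obey $|S_a|\le e^{o(N)-2|a|}$.

Fix $0<c_0<1/100$ with $c_0N\le\min_j|k_j|$, and let $S^0$ be the part of the Laurent series with $|a|\le c_0N$. Then $S^0=S\,(1+o(1))$ on $\mathcal A_1$. By the choice of $c_0$,
\[
f(q_1,\dots,q_m)=r^{-|k|/3}\,S^0(u)\prod_{j\le m}u_j^{|k_j|}
\]
is a polynomial. On $\mathcal A_1$ it equals $r^{-|k|/3}\prod\xi_j(u)^{|k_j|}(1+o(1))$. On the torus $|\xi_j|=1$, this and Cauchy estimates give
\[
f=e^{\ri k\cdot\theta}(1+o(1)),\qquad|\nabla_qf|\le CN|f|/\hat r .
\]
Let $W=f\,q_{m+1}$. By \eqref{qs}, on the same torus,
\[
\partial_{\bar w_1}(W\circ\Psi)=f\,\big(2^{-1/2}+O(\hat r)+O(N\hat r^2)\big).
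\]
Here $N\hat r^2\le Cr^{1/3}|\log r|^3\to0$. Moving the contour in \eqref{Gamma} to this torus, we get $\Gamma(W)=2^{-1/2}+o(1)$.

Every monomial of $W$ has degree at least $|k|-c_0N\ge0.98N$. The moduli of the coefficients of $W$ sum to at most
\[
e^{o(N)}\,r^{-|k|/3}\,\hat r^{-|k|-c_0N}\le r^{-1.02N}.
\]
Hence there is a multi-index $a$ with $|a|\ge0.98N$ and $|\Gamma(q^a)|\ge r^{1.03N}$. Take the first such $a$. It depends only on $V^\flat$.

Condition on $V^\flat$, and then on all coefficients of $V^\sharp$ other than $V_a$. The inequality $|g^\flat+\Gamma(V^\sharp)|<2r^{1.1N}$ confines $V_a$ to an interval of length at most $4r^{0.07N}$. These lengths are summable over $r$. The Borel--Cantelli lemma and \eqref{g} prove the claim for the fixed $M$-jet. Fubini's theorem completes the proof.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proposition}\label{obstruction}
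Let $V$ satisfy the conclusions of Lemmas~\ref{resonance} and~\ref{strength}. Let $G$ and $\Lambda\ge1$ be given, and put $\chi_1=\chi/(4\Lambda)$. For all small admissible $r$, there is no triple $(\eps,r_1,h)$ such that
\begin{enumerate}
\item $0<r_1\le r/2$ and $0\le\eps\le\min(r^{2N},r_1^M)$;
\item $h$ is $\Lambda$-Lipschitz on $\{|x|<4r\}$, and its graph is invariant under $X_{H+V}+\eps G_\eps$;
\item $|h(x)|\le\chi_1|x|$ for $|x|\le2r_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a triple exists. We apply Lemma~\ref{lap} twice. Constants may now also depend on $G$ and $\Lambda$.

\emph{Step 1: the graph is flat in Birkhoff coordinates.} By (G), $\Phi_M^{-1}$ carries the graph to that of a $2\Lambda$-Lipschitz function $h_1$, defined at least on $\{|x|<3r\}$. For $r_1\le t\le2r$, let
\[
\psi(t)=t^{-1}\max\{|h_1(x)|:\ |x_1|=\dots=|x_m|=t\}.
\]
This function is continuous, and $\psi(r_1)\le2\chi_1$ by (3).

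Assume that $\psi(t)\le2\chi_1$. Near the torus $I=t^2\one$, the function $h_1$ is $(2\Lambda/t)$-Lipschitz in $I$. By \eqref{birkhoff} and $\eps\le t^M$, the system there has the form \eqref{model} with $g=0$, $k=e_1$ and $\eta\le Ct^{M-1}$. So Lemma~\ref{lap} applies at every point of this torus, with $T=t^{1-M/2}$. It gives
\[
\psi(t)\le Ct^{M/2-3}<\chi_1 .
\]
By continuity, this bound holds for all $t\in[r_1,2r]$. In particular, $|h_1|\le\delta^{17}$ on the torus $I=I_*$.

\emph{Step 2: a flat graph cannot cross the resonance.} For $|I-I_*|\le2\delta$, we now have $|h_1|\le C\delta/r=o(\sqrt\delta)$. So this part of the graph lies in the domain of the normal form of Section~\ref{sec:nf}. In the variables $(\theta,I,w)$, the function $h_1$ is $(C/r)$-Lipschitz. The map $\Phi^\flat\circ\Phi^\sharp-\id$ has size at most $2\delta^{10}$ and Lipschitz constant at most $C\delta^9$ on the real part of $U_{3/2}$. By (G), in the final coordinates we obtain an invariant $(C/r)$-Lipschitz graph $h_2$ over $\{|I-I_*|\le\delta\}$. The value $w^0=h_2(0,I^0)$ satisfies $|w^0|\le C\delta^{10}/r\le\delta^9$.

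Set
\[
b_0=\max\big(|w^0|,|g|^{1/2}\big),\qquad T=r^{-2}/b_0,\qquad b=|w^0|+|g|T .
\]
By Lemma~\ref{strength} and property (b),
\[
r^{0.55N}\le b_0\le\delta^9,\qquad b_0\le b\le2r^{-2}b_0 .
\]
Thus the region $|I-I^0|\le C_0/T$, $|w|\le2b$ lies in the domain where (a)--(c) hold. The term $\eps G_\eps$ is $O(\eps)$ in these coordinates. So on this region the system has the form \eqref{model}, with
\[
\eta\le Cr^{0.6N}(T^{-1}+b)+Cr^{2N}\le Cr^{0.6N-2}\,b_0 .
\]
Using $|k|\le r^{-2}$, we find
\begin{gather*}
(C/r)\,b\le Cr^{-3}b_0,\qquad|k|T^2\eta\le Cr^{0.05N-8},\qquad|k|T^2|g|b\le2r^{-8}b_0,\\
T|\Delta(I^0,J^0)|\le Cr^{-4}(r^{0.42N}+b_0).
\end{gather*}
All four quantities tend to zero with $r$, and $|k_1|\to\infty$. Lemma~\ref{lap} therefore yields
\[
b_0\le b\le\frac{C}{r\chi T}=\frac{Cr}{\chi}\,b_0 .
\]
Since $b_0>0$, this is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
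The lower bound is part (1), applied to $H+V$. For the upper bound we may assume $\Lambda\ge1$. Take $N=r^{-2/m}|\log r|^3$, as Lemma~\ref{admissible} allows. Given a small $\eps$, let $r$ be the smallest power of $\frac12$ with
\[
r\ge C_1|\log\eps|^{-m/2}(\log|\log\eps|)^{2m}.
\]
If $C_1=C_1(m)$ is large, then $2r^{-2/m}|\log r|^4\le|\log\eps|$, that is, $\eps\le r^{2N}$.

Suppose that $\rho_\Lambda(\eps)>4r$, and let $h$ be the corresponding extension of $h_\eps$. Every orbit on the range of $K_\eps$ tends to the origin within that range. By backward invariance, this range lies on the graph of $h$. So $h$ has slope $O(r_\eps)$ on $\{|x|<r_\eps\}$. The triple $(\eps,r_\eps/4,h)$ then contradicts Proposition~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Use any admissible set, and suppose that $h$ exists. Choose a small admissible $r$. Since $h(x)=o(|x|)$, condition (3) of Proposition~\ref{obstruction} holds for a sufficiently small $r_1$. The triple $(0,r_1,h)$ gives a contradiction.
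\end{proof}

\section{Some mathematical examples}\label{sec:examples}

The first example shows that an exceptional set is needed in Theorem~\ref{main}(2) and (3), even among nonlinear systems with twist.

\begin{example}
Suppose that $F_\eps$ commutes with the reflection $(x,w)\mapsto(x,-w)$. Then $\{w=0\}$ is invariant for all $\eps\ge0$, so $h_\eps=0$ and the SSM has a fixed size. This is compatible with a nondegenerate $B$. The resonances $\kappa_*=(k,-e_1)$ are still present, but the symmetry forces $g=0$.
\end{example}

The second example is not Hamiltonian, but it displays the effect of one resonance in closed form.

\begin{example}
Let $n=m+1$, let $\omega(I)=\omega+B'I$, and let $a,a'$ be multi-indices with $|a|+|a'|\ge2$. Consider
\[
\dot x_j=(\ri\omega_j(I)-\eps)x_j,\qquad\dot w=(\ri\Omega-\eps)w+x^a\bar x^{a'} .
\]
With $\Delta(I)=(a-a')\cdot\omega(I)-\Omega$, variation of constants gives
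\[
h_\eps(x)=-\frac{x^a\bar x^{a'}}{\eps}\int_0^\infty\exp\Big(-(|a|+|a'|-1)\tau+\frac\ri\eps\int_0^\tau\Delta(e^{-2s}I)\,ds\Big)\,d\tau .
\]
If $\Delta(0)\Delta(I)>0$, integration by parts shows that $h_\eps(x)\to x^a\bar x^{a'}/(\ri\Delta(I))$. If $\Delta(0)\Delta(I)<0$, the decaying orbit crosses the resonance, and stationary phase gives $|h_\eps(x)|\asymp\eps^{-1/2}|x^a\bar x^{a'}|$. For one nonresonant mode, such crossings stay a fixed distance from the origin, whatever $a$ and $a'$ are. For several modes with twist, they accumulate at the origin.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{Weakly damped mechanical systems}
Consider
\begin{equation}\label{mech}
\mathsf M\ddot q+\eps\,\mathsf C\dot q+\mathsf Kq+\nabla U(q)=0,\qquad q\in\R^n,
\end{equation}
with symmetric positive definite matrices $\mathsf M,\mathsf C,\mathsf K$ and an analytic potential $U=O(|q|^3)$. Let $\varpi_j$ be the natural frequencies and $\phi_j$ the mass-normalized mode shapes. In the coordinates defined by the basis $\phi_j/\sqrt{\varpi_j}$, the system has the form \eqref{system}. First order perturbation of the eigenvalues gives $\alpha_j=\frac12\phi_j\cdot\mathsf C\phi_j>0$, so Assumption~\ref{damp} always holds.

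The perturbation \eqref{V} changes only the potential, so it keeps us within the class \eqref{mech}. There are finitely many ways to select modes. Hence, for almost all natural frequencies, for every $U$ and for almost every $V$, the system with potential $U+V$ obeys \eqref{law} for every damping matrix and every selection of $m$ modes with $2\le m<n$. Without damping, none of these selections has a $C^1$ invariant manifold tangent to it.

\subsection{Conclusion and Further Perspectives}
Together with \cite{LK}, Theorem~\ref{main} gives the size of the SSMs of a typical weakly damped Hamiltonian system for every number of modes. It is of order one for $m=1$, and $|\log\eps|^{-m/2+o(1)}$ for $m\ge2$.

Several questions remain. We have not determined the correct power of $\log|\log\eps|$, nor the radius of convergence of the Taylor series of $h_\eps$, which may be much smaller than $r_\eps$. The breakdown proved here concerns the slope. We do not know how far the SSM moves in the $C^0$ sense after it crosses the resonances. Polynomial potentials form a null set, so part (1) applies to them but parts (2) and (3) give no information. Finally, exact internal resonances among the retained modes are excluded by Assumption~\ref{freq}. They can make the reduced dynamics hyperbolic, and may lead to a different law.

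\end{document}
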